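\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title[Flammang's Conjecture and small Mahler measures]{Flammang's Conjecture and the smallest Mahler measures of non-reciprocal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the irreducible non-reciprocal integer polynomials, of any degree,
with Mahler measure at most $1.365$. In particular, the three measures that
follow Smyth's minimum $1.324717\ldots$ are $1.349716\ldots$, $1.359914\ldots$
and $1.364199\ldots$. Flammang has conjectured that every such polynomial with
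measure below $\rho=1.381356\ldots$ is the non-cyclotomic part of a trinomial of
height $1$. We prove this, all the way up to $\rho$, for a class that contains
the minimal polynomial of every $\alpha$ whose trace differs from that of
$1/\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
P(z)=a_{d}(z-\alpha_{1})\cdots(z-\alpha_{d}) \in \bbZ[z]
\]
have degree $d$ and $P(0) \neq 0$. Its \emph{Mahler measure} is
\[
M(P)=|a_{d}| \prod_{i=1}^{d} \max\{1,|\alpha_{i}|\},
\]
and the measure $M(\alpha)$ of an algebraic number is that of its minimal
polynomial. We call $P$ \emph{reciprocal} if $z^{d}P(1/z)=\pm P(z)$.

Lehmer's question \cite{Le}, whether measures larger than $1$ can be arbitrarily
close to $1$, concerns only reciprocal polynomials. Indeed, by a theorem of Smyth
\cite{Sm1}, an irreducible non-reciprocal $P$ satisfies
\begin{equation}
\label{eq:smyth}
M(P) \geq \theta_{0}=M(z^{3}-z-1)=1.324717\ldots.
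\end{equation}
This paper is about the values that come after $\theta_{0}$.

\subsection{Conjectures}

Say that $P$ \emph{comes from a trinomial} if $PC=\pm z^{n} \pm z^{u} \pm 1$,
with $0<u<n$, for some product $C$ of cyclotomic polynomials, possibly empty. As
$n \to \infty$ with $\gcd(n,u)=1$, the measures of these trinomials tend to the
two-variable measure
\[
\rho=M(1+z_{1}+z_{2})=1.381356\ldots.
\]
Two conjectures assert that nothing else happens below $\rho$.

\begin{conjecture}[Boyd \cite{Bo}]
\label{conj:boyd}
The measures of irreducible non-reciprocal polynomials have no limit point
smaller than $\rho$.
\end{conjecture}

\begin{conjecture}[Flammang \cite{Fl}]
\label{conj:flammang}
Every irreducible non-reciprocal $P$ with $M(P)<\rho$ comes from a trinomial.
\end{conjecture}

The second conjecture implies the first.

\subsection{Previous Work}

The trinomials themselves are now understood. After work of Boyd \cite{Bo}, Duke
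\cite{Du} and Flammang \cite{Fl}, Voutier \cite{Vo} proved a conjecture of Smyth
that says exactly which of them have measure below $\rho$. He presents this as a
first step towards finding all irreducible non-reciprocal polynomials with
measure below $\rho$.

Less is known about arbitrary polynomials. Breusch \cite{Br} had obtained a weaker
form of \eqref{eq:smyth}. Smyth showed in his thesis that $\theta_{0}$ is
isolated, with a gap of at least $10^{-4}$, and Dixon and Dubickas \cite{DD}
showed that the next value is at least $1.32497$. The next known value is
$1.349716\ldots$; see the survey \cite{Sm2}. The model for a complete answer is
the determination of all Pisot numbers below the golden ratio by Dufresnoy and
Pisot \cite{DP}, but there only one zero lies outside the unit circle.

\subsection{Results}

Our first theorem finds the second, third and fourth smallest non-reciprocal
measures, and the polynomials that attain them.

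\begin{theorem}
\label{thm:A}
Let $P$ be irreducible and non-reciprocal with $M(P) \leq 1.365$. Then $P$ comes
from a trinomial. More precisely, $P(z)$ or $z^{d}P(1/z)$ equals
$\pm F(\pm z^{v})$, where $v \geq 1$ and $F$ is in the following table.
\[
\begin{array}{lll}
F & \text{trinomial multiple} & M(F) \\ \hline
z^{3}-z+1 & z^{3}-z+1 & 1.324717\ldots \\
z^{5}-z^{4}+z^{2}-z+1 & z^{7}+z^{2}+1 & 1.349716\ldots \\
z^{6}-z^{5}+z^{3}-z^{2}+1 & z^{8}+z+1 & 1.359914\ldots \\
z^{5}-z^{2}+1 & z^{5}-z^{2}+1 & 1.364199\ldots
\end{array}
\]
\end{theorem}

Our second theorem reaches past $\rho$. Put
\[
S_{i}=\sum_{r=1}^{d} \left( \alpha_{r}^{i}-\alpha_{r}^{-i} \right).
\]
For non-reciprocal $P$, let $k$ be the least positive integer with $S_{k} \neq 0$.

\begin{theorem}
\label{thm:B}
Let $P$ be irreducible and non-reciprocal, and suppose that $S_{i}=0$ for
$k<i<2k$. If $M(P) \leq 1.382$, then $P$ comes from a trinomial. So
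Conjectures~$\ref{conj:boyd}$ and~$\ref{conj:flammang}$ hold for this class of
polynomials.
\end{theorem}

When $k=1$, the hypothesis is empty. Combined with Voutier's theorem, this gives
a complete list.

\begin{corollary}
\label{cor:C}
Let $\alpha \neq 0$ be algebraic with $\Tr(\alpha) \neq \Tr(1/\alpha)$. Then
$M(\alpha)<\rho$ if and only if, for some $n \geq 3$, one of $\pm\alpha^{\pm 1}$
is a zero of
\[
z^{n}+z+1 \ \text{ with } 3 \mid (n+1), \quad \text{or of} \quad
z^{n}-z-(-1)^{n} \ \text{ with } 3 \nmid (n+1).
\]
\end{corollary}

We do not prove Conjecture~\ref{conj:flammang} in full. Our theorems leave open
the case where $1.365<M(P)<\rho$ and $S_{i} \neq 0$ for some $i$ with $k<i<2k$.

We begin as Smyth does in \cite{Sm1}, by writing $P/P^{*}$ as a quotient of two
Blaschke products, where $P^{*}$ is the reversed polynomial. The division into
cases at the index $2k$ is also his. After that, there are two new steps.

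The first is a descent. We do not try to find the Taylor coefficients of $P/P^{*}$
one at a time. Instead we form the polynomial $R=(1 \pm z^{k})P^{*}-P$. This is
like a step of the Schur algorithm used in \cite{DP}, with a binomial in place of
a constant parameter. If $R$ is a power of $z$ times a reciprocal polynomial,
then $P$ comes from a trinomial. By \eqref{eq:smyth}, it is therefore enough to
prove the inequality $M(R)<\theta_{0}$.

The second step bounds $M(R)$ from above. We treat the Blaschke product formed
from the zeros of $R$ as if it were a new variable. Then $M(R)$ appears as a
Fourier coefficient in this variable, and a sum of four squares bounds it. This
uses no coefficient of $P/P^{*}$ beyond that of $z^{2k}$.

No computer search is involved. The only numerical input, apart from arithmetic
on the displayed decimals, is the Mahler measure of eight trinomials of degree at
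most $8$.

\section{Preliminaries}

\subsection{Reductions}

From now on, $P$ is irreducible and non-reciprocal with $M(P) \leq 1.382$. Since
$M(P)<2$, its leading and constant coefficients are $\pm 1$. We take $P(0)=1$.

If $F \in \bbZ[z]$ has constant term $1$ and leading coefficient $\pm 1$, let
$F^{*}(z)=\pm z^{\deg F}F(1/z)$, with the sign chosen so that $F^{*}(0)=1$. Put
\[
f=\frac{P}{P^{*}}=\exp\Big( \sum_{i \geq 1} \frac{S_{i}}{i}z^{i} \Big)
=1+f_{k}z^{k}+f_{l}z^{l}+\cdots \in \bbZ[[z]].
\]
Here $k<l$ are the first two positive indices with non-zero coefficients. They
exist because $P$ and $P^{*}$ are coprime, so that $f$ is not a polynomial. For
$i<2k$ we have $S_{i}=if_{i}$. Hence the hypothesis of Theorem~\ref{thm:B} says
that $l \geq 2k$.

Exchanging $P$ and $P^{*}$ affects neither our hypotheses nor our conclusions,
and it replaces $f$ by $1/f$. The coefficients of $z^{2k}$ in $f$ and in $1/f$
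add up to $f_{k}^{2}$, which is $1$ by Lemma~\ref{lem:first}(a) below. So we may
assume that
\begin{equation}
\label{eq:m}
f_{2k}=-m \quad \text{with } m \geq 0.
\end{equation}

\subsection{Notation}

We write $\int \phi$ for the mean of $\phi$ on the unit circle and $\|\phi\|$ for
its $L^{2}$ norm. All our functions have real Fourier coefficients, so
$\int \phi=\int \overline{\phi}$. A \emph{monomial of order $i$} is one of the
functions $\pm z^{i}$, where $i \in \bbZ$. For a monomial $x$ and an integer
$N \geq 1$, put
\[
\phi[x]=\int \phi\,\overline{x}, \qquad
\|\phi\|_{N}^{2}=\sum_{0<i<N} \phi[z^{i}]^{2}.
\]

Let $\cB$ be the set of finite Blaschke products with real coefficients. These
are the real rational functions that are analytic on the closed unit disc and
have modulus $1$ on its boundary.

Suppose that $F$ is coprime to $F^{*}$. Then $F$ has no zeros on the unit circle.
Let $B_{F} \in \cB$ have the same zeros as $F$ inside the circle, with
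$B_{F}(0)>0$. Then
\begin{equation}
\label{eq:BF}
B_{F}(0)=B_{F^{*}}(0)=\frac{1}{M(F)}, \qquad \frac{F}{F^{*}}=\frac{B_{F}}{B_{F^{*}}}.
\end{equation}
The last equality holds because the quotient of its two sides has no zeros or
poles in the disc, has modulus $1$ on the circle, and equals $1$ at $0$.

We fix
\[
c=0.7326 \ \text{ for Theorem~\ref{thm:A}}, \qquad
c=0.7235 \ \text{ for Theorem~\ref{thm:B}}.
\]
In both cases $r=cM(P) \leq 1$. Multiplying $B_{P}$ and $B_{P^{*}}$ by
$(z+r)/(1+rz)$, we obtain $g,h \in \cB$ such that
\[
g=fh, \qquad g(0)=h(0)=c,
\]
and $h/P^{*}$ is analytic on the closed disc.

\section{The First Coefficients}

We start with two lemmas on Blaschke products. The first begins with the
inequality of F.~Wiener (see \cite{Boh}).

\begin{lemma}
\label{lem:wiener}
Let $\chi \in \cB$ with $\chi(0)=\kappa$, where $0<\kappa<1$.

{\rm (a)} For $i \geq 1$, we have $|\chi[z^{i}]| \leq 1-\kappa^{2}$.

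{\rm (b)} Suppose that $\chi_{1} \in \cB$ and $\chi/\chi_{1}=1+vz^{N}+O(z^{N+1})$,
with $N \geq 1$ and $|v| \geq 1$. Then
\[
\|\chi\|_{N}^{2} \leq 1-\kappa^{2}-\frac{\kappa}{2}, \qquad
\chi[z^{i}]^{2} \leq (1-\kappa^{2})\Big( 1-\kappa^{2}-\frac{\kappa}{2} \Big)
\quad (0<i<N).
\]
\end{lemma}

\begin{proof}
Only (b) needs proof. Let $p$ and $q$ be real polynomials of degree less than $N$
with $p(0)=1$. On the circle,
\[
\overline{\chi}(p\chi-q)^{2}-\overline{\chi_{1}}(p\chi_{1}-q)^{2}
=p^{2}(\chi-\chi_{1})+q^{2}\,\overline{(\chi-\chi_{1})}.
\]
The coefficient of $z^{N}$ on the right is $v\kappa$. Also
$\|p\chi-q\|^{2}=\|p\|^{2}+\|q\|^{2}-2\int p\chi\overline{q}$ does not change when
$\chi$ is replaced by $\chi_{1}$. Hence $\kappa \leq 2\|p\chi-q\|^{2}$.

For the first bound, take $p=1$ and let $q$ be the Taylor polynomial of $\chi$ of
degree $N-1$. For the second, take $p=1+\kappa r z^{i}$ and $q=\kappa+rz^{i}$ with
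$r=\chi[z^{i}]/(1-\kappa^{2})$. Then
$\|p\chi-q\|^{2}=1-\kappa^{2}-\chi[z^{i}]^{2}/(1-\kappa^{2})$.
\end{proof}

\begin{lemma}
\label{lem:cs}
Let $y,\chi \in \cB$, let $\xi$ be analytic on the closed disc, and let $\eta$ be
continuous on the circle. For $A>0$ and any monomial $x$ of negative order,
\[
\Big| \int \overline{y}\,\overline{\chi}\,\xi\eta \Big|
\leq \frac{\|\xi\|^{2}}{4A}+A\left( \|\eta\|^{2}-(y\chi\overline{\eta})[x]^{2} \right).
\]
\end{lemma}

\begin{proof}
The integral is the inner product of $\xi$ with $y\chi\overline{\eta}$, which has
norm $\|\eta\|$. Since $\xi$ is orthogonal to $x$, we may remove the component
along $x$ before applying the Cauchy--Schwarz inequality.
\end{proof}

We now apply these ideas to $g$ and $h$.

\begin{lemma}
\label{lem:first}
{\rm (a)} $f_{k}=\pm 1$. Thus $a=f_{k}z^{k}$ is a monomial.

{\rm (b)} Under \eqref{eq:m}, we have $l \neq 2k$. If $l<2k$, then $f_{l}=\pm 1$.
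\end{lemma}

\begin{proof}
Both of our values of $c$ satisfy $3(1-c^{2})<2c$. So, by
Lemma~\ref{lem:wiener}(a), a signed sum of at most three non-constant Taylor
coefficients of $g$ and $h$ has absolute value less than $2c$.

From $g=fh$ we get $f_{k}c=g[z^{k}]-h[z^{k}]$, which gives (a). If $l<2k$, then
$f_{l}c=g[z^{l}]-h[z^{l}]-f_{k}h[z^{l-k}]$, so $f_{l}=\pm 1$. If $l=2k$, then
$(m+1)c=g[a]+h[a^{2}]-g[a^{2}]$. This forces $m=0$, contrary to $f_{l} \neq 0$.
\end{proof}

\begin{lemma}
\label{lem:three}
If $M(P) \leq 1.365$, then $f_{i} \neq 0$ for at most one $i$ with $k<i<2k$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:first}, we can write
\[
f=1+a(1+x+vw)+O(z^{k+J+1}),
\]
where $v \geq 1$ and the monomials $x$ and $w$ have orders $j$ and $J$ with
$0<j<J<k$. Put $s=(g+h)/2$ and $D=(g-h)/2$. Since $D=s(f-1)/(f+1)$,
\begin{equation}
\label{eq:D}
D/a \equiv \tfrac{1}{2}(1+x+vw)s \pmod{z^{J+1}}.
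\end{equation}
As $|g|=|h|=1$ on the circle, the parallelogram law gives
\begin{equation}
\label{eq:par}
\|ps+qD\|^{2}+\|qs+pD\|^{2}=\|p\|^{2}+\|q\|^{2}
\end{equation}
for all polynomials $p$ and $q$. We bound the left side from below by Parseval's
identity. Here $c^{2}>0.5367$.

\vspace*{2.0mm}

\noindent
$\bullet$ $J<2j$: take $p=1-0.1x-0.08w$ and $q=a(0.5+0.2x+0.16w)$. The right side
of \eqref{eq:par} is $1.332$. Modulo $z^{J+1}$,
\begin{align*}
ps+qD &\equiv (1-0.1x-0.08w)s, \\
(qs+pD)/a &\equiv \left( 1+0.65x+(0.12+v/2)w \right)s.
\end{align*}
The monomials $1$, $w/x$, $x$ and $w$ have strictly increasing orders. Both series
have coefficient $c$ at $1$ and coefficient $r=s[w/x]$ at $w/x$. Their
coefficients at $x$ differ by $0.75c$, and those at $w$ differ by
$0.75r+(0.2+v/2)c$. So the left side of \eqref{eq:par} is at least
\[
2c^{2}+2r^{2}+\tfrac{1}{2}(0.75c)^{2}+\tfrac{1}{2}\left( 0.75r+(0.2+v/2)c \right)^{2}.
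\]
The minimum over $r$ is at least $(2.28125+0.49/2.28125)c^{2}>1.339$, a
contradiction.

\vspace*{2.0mm}

\noindent
$\bullet$ $J \geq 2j$: take $p=1$ and $q=a(-0.2/x+0.5+0.2x+0.15w)$. The right side
of \eqref{eq:par} is $1.3525$. The series $qD$ has order $2k-j>J+j$, so
$ps+qD \equiv s$ modulo $z^{J+j+1}$. To the same modulus, \eqref{eq:D} gives
\[
T:=x(qs+D)/a \equiv (-0.2+x+0.7x^{2}+v_{1}xw)s,
\]
where $v_{1}=0.15+v/2 \geq 0.65$. Write $s[x^{i}]=cs_{i}$. The coefficients of $s$
and $T$ at $1$, $x$ and $x^{2}$ contribute $c^{2}\Sigma$ to the left side of
\eqref{eq:par}, where
\[
\Sigma=1.04+s_{1}^{2}+s_{2}^{2}+(1-0.2s_{1})^{2}+(0.7+s_{1}-0.2s_{2})^{2}.
\]
The minimum of this quadratic is $2.3993\ldots$.

If $J \neq 2j,3j$, then none of $w/x$, $w$, $xw$ has order $0$, $j$ or $2j$. We have
\[
T[xw]+0.2s[xw]-s[w]-0.7s[w/x]=v_{1}c,
\]
so these four coefficients contribute at least $v_{1}^{2}c^{2}/2.53>0.166c^{2}$
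more.

If $J=2j$, we include the coefficients at $x^{3}$. Minimising over the $s_{i}$ gives
\[
\Sigma+s_{3}^{2}+(0.7s_{1}+s_{2}-0.2s_{3} \pm v_{1})^{2}
\geq 2.399+\frac{(v_{1}-0.077)^{2}}{2.4}.
\]
If $J=3j$, we include those at $x^{3}$ and $x^{4}$, and find in the same way that
\begin{multline*}
\Sigma+s_{3}^{2}+s_{4}^{2}+(0.7s_{1}+s_{2}-0.2s_{3})^{2}
+(0.7s_{2}+s_{3}-0.2s_{4} \pm v_{1})^{2} \\
\geq 2.401+\frac{(v_{1}-0.08)^{2}}{2.41}.
\end{multline*}
In all three cases the left side of \eqref{eq:par} exceeds $2.53c^{2}>1.357$,
which is again a contradiction.
\end{proof}

\section{The Descent}
\label{sect:descent}

Put
\[
R=(1+a)P^{*}-P, \qquad \widetilde{R}=(1+a)P-aP^{*}.
\]
Then $R=(1+a-f)P^{*}$ has degree $d+k$ and a zero of order $l$ at $0$. Also
\begin{equation}
\label{eq:Rtilde}
\widetilde{R}(0)=1, \qquad \widetilde{R}(z)=\pm z^{d+k}R(1/z).
\end{equation}

\begin{lemma}
\label{lem:descent}
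If $R/z^{l}$ is reciprocal, then $\pm PC=1+a+ab$ for a monomial $b$ of order $l$
and a product $C$ of cyclotomic polynomials. In particular, this holds if
$M(R)<\theta_{0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Rtilde}, the hypothesis gives $R=b\widetilde{R}$ for a monomial $b$
of order $l$. This rearranges to
\[
(1+a+ab)P^{*}=(1+b+ab)P.
\]
Since $P$ and $P^{*}$ are coprime, $1+a+ab=PC_{1}$ and $1+b+ab=P^{*}C_{1}$ for some
$C_{1} \in \bbZ[z]$ with $C_{1}(0)=1$. So $C_{1}$ divides $a-b$, and it is a
product of cyclotomic polynomials up to sign.

If $M(R)<\theta_{0}$, then every irreducible factor of $R/z^{l}$ is reciprocal, by
\eqref{eq:smyth}.
\end{proof}

To estimate $M(R)$, we use the function
\[
Y=(1+a)h-g=R \cdot \frac{h}{P^{*}}.
\]
Suppose that $y \in \cB$ and that $R/y$ is analytic on the closed disc. Then, for
every polynomial $W$ with $W(0)=1$,
\begin{equation}
\label{eq:mean}
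\int \overline{y}\,WY=c\,(R/y)(0).
\end{equation}

When $l<2k$, we need some more notation. Suppose that $l<2k$ and
$M(P) \leq 1.365$. By Lemmas~\ref{lem:first} and~\ref{lem:three},
\begin{equation}
\label{eq:f2}
f=1+a-b-ma^{2}+O(z^{2k+1}),
\end{equation}
where $b$ is a monomial of order $l=k+j$ with $0<j<k$. The monomials
\[
t=b/a, \qquad e=a^{2}/b
\]
have orders $j$ and $k-j$. The polynomial $R_{0}=R/b$ has degree $d-j$ and constant
term $1$. By \eqref{eq:Rtilde}, its leading coefficient is $\pm 1$ and
$R_{0}^{*}=\widetilde{R}$. Let
\[
Q=R_{0}/\gcd(R_{0},R_{0}^{*}), \qquad Q(0)=1.
\]
Then $Q$ is coprime to $Q^{*}$, and
\begin{equation}
\label{eq:QQ}
\frac{Q}{Q^{*}}=\frac{1+a-f}{b\left( (1+a)f-a \right)}=1+me+O(z^{k-j+1}).
\end{equation}

If $Q=1$, then Lemma~\ref{lem:descent} applies. If $Q \neq 1$, then all the
irreducible factors of $Q$ are non-reciprocal, so $M(Q) \geq \theta_{0}$. In this
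case, let $N$ be the order of vanishing of $Q/Q^{*}-1$ at $0$, and put
\[
\beta=B_{Q}, \quad \kappa=\beta(0)=\frac{1}{M(Q)}, \quad
\sigma_{0}=\|\beta\|_{N}, \quad \sigma_{1}=\max_{0<i<N}|\beta[z^{i}]|,
\]
with $\sigma_{1}=0$ if $N=1$. We have $\kappa<0.755$. By \eqref{eq:QQ},
\begin{equation}
\label{eq:N}
N \geq k-j, \qquad \text{and} \qquad N>k-j \ \text{ if } m=0.
\end{equation}

\section{Two Estimates}

Both proofs in this section write $WY$ as
$\overline{h}\xi_{2}\eta_{2}-\overline{g}\xi_{1}\eta_{1}$ plus an error term, and
then apply Lemma~\ref{lem:cs}. The constants are chosen so that the unknown
coefficients $h[a]$ and $h[a^{2}]$ cancel. All decimals in identities are exact.

\begin{lemma}
\label{lem:est1}
If $l>2k$, then $cM(R) \leq 4.1265-4.3804c$.
\end{lemma}

\begin{proof}
Let $y \in \cB$ have the same zeros as $R$ in the open disc, including those at
$0$. Choose its sign so that $(R/y)(0)=M(R)$. Since $l>2k$, the function
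$\zeta=y/a^{2}$ lies in $\cB$ and vanishes at $0$. Put
\begin{gather*}
W=1-0.16a, \qquad \gamma=0.72+0.46a, \qquad \psi=-0.0598\,a\overline{\zeta}, \\
\lambda_{1}=0.72+0.34a-0.26a^{2}, \qquad \lambda_{2}=0.72-0.385a+0.13a^{2},
\end{gather*}
and
\begin{align*}
\xi_{1}&=g-\gamma, & \eta_{1}&=Wg-\lambda_{1}-\psi, \\
\xi_{2}&=(1+a)h-\gamma, & \eta_{2}&=Wh-\lambda_{2}-\psi.
\end{align*}
On the circle, $\overline{h}\xi_{2}\eta_{2}-\overline{g}\xi_{1}\eta_{1}=WY+E$, where
\[
E=\lambda_{1}-(1+a)\lambda_{2}+\gamma(\lambda_{2}\overline{h}-\lambda_{1}\overline{g})
-\psi\left( a+\gamma(\overline{g}-\overline{h}) \right).
\]
So \eqref{eq:mean} and Lemma~\ref{lem:cs}, with $A=1/2$ and $A=1$, give
\begin{equation}
\label{eq:I1}
cM(R) \leq \tfrac{1}{2}\|\xi_{1}\|^{2}+\tfrac{1}{2}\|\eta_{1}\|^{2}
+\tfrac{1}{4}\|\xi_{2}\|^{2}+\|\eta_{2}\|^{2}-\int y\overline{E}.
\end{equation}

Since $g \equiv h \pmod{z^{k}}$ and $\zeta(0)=0$, we can put
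$H=(\zeta g)[a]=(\zeta h)[a]$. As $y\overline{\psi}=-0.0598\,a\zeta^{2}$, the part
of $y\overline{E}$ that involves $\psi$ is analytic and vanishes at $0$. In the
remaining part, only the terms in $\overline{a}^{\,3}$ can have non-zero mean. Hence
\begin{equation}
\label{eq:I2}
\int y\overline{E}=0.1794H-0.13\,\zeta[a].
\end{equation}

Next, since $|g|=|h|=1$ on the circle and $g[a]=h[a]+c$,
\begin{align*}
\|\xi_{1}\|^{2}&=1.73-1.44c-0.92g[a], \\
\|\xi_{2}\|^{2}&=2.73-1.44c-0.92g[a], \\
\|Wg-\lambda_{1}\|^{2}&=1.7272-1.3312c-0.7632g[a]+0.52g[a^{2}], \\
\|Wh-\lambda_{2}\|^{2}&=1.709125-1.5632c+0.8116h[a]-0.26h[a^{2}].
\end{align*}
We also have $g[a^{2}]=h[a^{2}]+h[a]$. So, with the weights in \eqref{eq:I1}, these
four expressions add up to $4.120225-4.3804c$. Including $\psi$ in $\eta_{1}$ and
$\eta_{2}$ adds
\[
\tfrac{3}{2}(0.0598)^{2}+0.1794\left( H-0.72\,\zeta[a] \right).
\]
The terms in $H$ cancel against \eqref{eq:I2}, and \eqref{eq:I1} becomes
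\[
cM(R) \leq 4.12558906-4.3804c+0.000832\,\zeta[a].
\]
The lemma follows from $|\zeta[a]| \leq 1$.
\end{proof}

When $l<2k$, the function $\zeta$ has a pole at $0$, so more error terms survive.
We use the notation introduced at the end of Section~\ref{sect:descent}.

\begin{lemma}
\label{lem:est2}
Suppose that $M(P) \leq 1.365$, $l<2k$ and $Q \neq 1$. Then
\begin{align*}
\frac{0.7326}{\kappa} \leq {}& 0.95863-0.0225\kappa-0.0155\kappa^{2}
+0.0331\sigma_{0}+0.0486\sigma_{1} \\
&+\max\{0.0424-0.0095\kappa,\ 0.0285+0.0303\sigma_{1}\}.
\end{align*}
\end{lemma}

\begin{proof}
Here $c=0.7326$. Take $y=b\beta$, so that $(R/y)(0)=1/\kappa$, and put
$\zeta=y/a^{2}=\beta/e$. Let $\delta=0$ if $e=-t$, and $\delta=0.036$ otherwise. Put
\begin{align*}
W&=1-0.2a, & \psi&=-\delta e-0.028\,a\overline{\zeta}, \\
\gamma_{1}&=0.7+0.3a, & \lambda_{1}&=0.73+0.468a-0.16a^{2}, \\
\gamma_{2}&=0.7+0.43a, & \lambda_{2}&=0.73-0.4a+0.1a^{2},
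\end{align*}
and
\begin{align*}
\xi_{1}&=Wg-\gamma_{1}, & \eta_{1}&=g-\lambda_{1}-\psi, \\
\xi_{2}&=(1+a)h-\gamma_{2}, & \eta_{2}&=Wh-\lambda_{2}-\psi.
\end{align*}
Now $\overline{h}\xi_{2}\eta_{2}-\overline{g}\xi_{1}\eta_{1}=WY+E$ with
\begin{align*}
E={}&W(\lambda_{1}-\gamma_{2})+\gamma_{1}-(1+a)\lambda_{2}
+\gamma_{2}\lambda_{2}\overline{h}-\gamma_{1}\lambda_{1}\overline{g} \\
&-\psi\left( a\overline{\Phi}+0.7(\overline{g}-\overline{h}) \right),
\qquad \text{where } \Phi=1.2+0.3g-0.43h.
\end{align*}

Since $ye=a^{2}\beta$, we find that $(yg\overline{\eta_{1}})[1/e]=0.16\kappa c$ and
$(yh\overline{\eta_{2}})[1/e]=-0.1\kappa c$. So \eqref{eq:mean} and
Lemma~\ref{lem:cs}, with $x=1/e$ and with $A=5/8$ and $A=1$, give
\begin{equation}
\label{eq:II1}
\frac{c}{\kappa} \leq \tfrac{2}{5}\|\xi_{1}\|^{2}+\tfrac{5}{8}\|\eta_{1}\|^{2}
+\tfrac{1}{4}\|\xi_{2}\|^{2}+\|\eta_{2}\|^{2}-0.026c^{2}\kappa^{2}-\int y\overline{E}.
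\end{equation}

We first evaluate the right side exactly. Write
\[
H_{0}=(\beta g)[e]=(\beta h)[e], \qquad G_{1}=(\beta g)[ae], \qquad H_{1}=(\beta h)[ae].
\]
The functions $y/a$ and $y\overline{\psi}(g-h)$ are analytic and vanish at $0$.
Also $y\overline{\psi}/a=-\delta\zeta t-0.028\zeta^{2}$. Reading off the terms in
$a^{2}$ and $a^{3}$ from the first line of $E$, we get
\begin{align}
\label{eq:II2}
\int y\overline{E}={}&0.1324\beta[e]-0.068\beta[ae]-0.1304H_{0}+0.048G_{1}+0.043H_{1} \\
&+\delta\int \zeta t\Phi+0.028\int \zeta^{2}\Phi. \nonumber
\end{align}

For the norms, we have
\begin{align*}
\|\xi_{1}\|^{2}&=1.62-1.28c-0.6g[a], \\
\|\xi_{2}\|^{2}&=2.6749-1.4c-0.86g[a], \\
\|g-\lambda_{1}\|^{2}&=1.777524-1.46c-0.936g[a]+0.32g[a^{2}], \\
\|Wh-\lambda_{2}\|^{2}&=1.7429-1.62c+0.84h[a]-0.2h[a^{2}].
\end{align*}
By \eqref{eq:f2}, $g[a]=h[a]+c$ and $g[a^{2}]=h[a^{2}]+h[a]-h[e]-mc$. So, with the
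weights in \eqref{eq:II1}, these four expressions add up to
\begin{equation}
\label{eq:II3}
4.1705775-4.4345c-0.2h[e]-0.2mc.
\end{equation}
Including $\psi$ in $\eta_{1}$ and $\eta_{2}$ adds
\[
\tfrac{13}{8}\|\psi\|^{2}
-2\int \overline{\psi}\left( \tfrac{5}{8}g+Wh-1.18625+0.1075a \right),
\]
which equals
\begin{align}
\label{eq:II4}
&0.001274+1.625\delta^{2}+0.091\delta\beta[a]+3.25\delta h[e] \\
&\quad +0.035G_{1}+0.056H_{1}-0.0112H_{0}-0.06643\beta[ae]+0.00602\beta[e]. \nonumber
\end{align}
Finally, $(g-h)/a \equiv (1-t)h \pmod{z^{k}}$, so
$G_{1}-H_{1}=H_{0}-\int \zeta th$. Substituting this and
\eqref{eq:II2}--\eqref{eq:II4} into \eqref{eq:II1}, we obtain
\[
\frac{c}{\kappa} \leq 0.923137-0.026c^{2}\kappa^{2}+T_{1}+T_{2}+T_{3},
\]
where
\begin{align*}
T_{1}&=0.00157\beta[ae]-0.028\int \zeta^{2}\Phi, \\
T_{2}&=0.1062H_{0}-0.12638\beta[e]-(0.2-3.25\delta)h[e]-0.2mc, \\
T_{3}&=1.625\delta^{2}+0.091\delta\beta[a]+\int \zeta t\,(0.013h-\delta\Phi).
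\end{align*}

It remains to bound these three terms. Lemma~\ref{lem:wiener}(b), applied to $h$
and $g$, gives
\[
\|h\|_{k} \leq 0.3115, \qquad |h[e]| \leq 0.212.
\]

\noindent
$\bullet$ $T_{1}$: we have $|\zeta|=1$ on the circle, and
\[
\|\Phi\|^{2} \leq (1.2-0.13c)^{2}+0.73^{2}(1-c^{2})<1.2114^{2}.
\]
With Lemma~\ref{lem:wiener}(a), this gives $T_{1} \leq 0.00157(1-\kappa^{2})+0.03392$.

\vspace*{2.0mm}

\noindent
$\bullet$ $T_{2}$: by \eqref{eq:N} and the Cauchy--Schwarz inequality,
\[
\left| H_{0}-\kappa h[e]-c\beta[e] \right| \leq 0.3115\sigma_{0}.
\]
The total coefficient of $\beta[e]$ in $T_{2}$ is then $0.1062c-0.12638$, of
absolute value less than $0.0486$. We have
\[
0.0486|\beta[e]|-0.2mc \leq 0.0486\sigma_{1}.
\]
For $m=0$ this follows from \eqref{eq:N}, and for $m \geq 1$ the left side is
negative. The total coefficient of $h[e]$ is $0.1062\kappa-0.2+3.25\delta$, which
is negative. Hence
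\[
T_{2} \leq 0.0331\sigma_{0}+0.0486\sigma_{1}-0.0225\kappa+0.212(0.2-3.25\delta).
\]

\noindent
$\bullet$ $T_{3}$: put $\phi=0.013h-\delta\Phi$. The integral in $T_{3}$ is
$(\beta\phi)[e/t]$, and $e/t$ has order $k-2j$. If $e=-t$, then $\delta=0$ and
$T_{3}=-0.013c\kappa$. So
\[
0.212(0.2-3.25\delta)+T_{3} \leq 0.0424-0.0095\kappa.
\]

Otherwise $\phi \equiv 0.01768h-0.0432 \pmod{z^{k}}$, so $-0.0303<\phi(0)<0$ and
$\|\phi\|_{k} \leq 0.00551$. If $2j>k$, the integral is $0$. If $2j=k$, then $e=t$
and it is $\kappa\phi(0)<0$. If $2j<k$, then $0<k-2j<N$ and it is at most
$|\phi(0)|\sigma_{1}+\|\phi\|_{k}$. Using $|\beta[a]| \leq 1$, we find in each case
that
\[
0.212(0.2-3.25\delta)+T_{3} \leq 0.0285+0.0303\sigma_{1}.
\]

Adding these bounds proves the lemma.
\end{proof}

\section{Proofs of the Theorems}

We need the following result of Voutier
\cite[Section~2.1, Theorem~1.5, Lemmas~4.1 and~5.1]{Vo}. Let $n \geq 2u$ be coprime
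positive integers, and put $L=2n-u$. Up to sign and $z \mapsto -z$, the trinomials
$z^{n} \pm z^{u} \pm 1$ with measure $M<\rho$ are exactly
\begin{itemize}
\item[(i)] $z^{n}+z^{u}+1$ with $3 \mid (n+u)$, and
\item[(ii)] $z^{n}-z^{u}-(-1)^{n}$ with $3 \nmid (n+u)$.
\end{itemize}
In these two cases, $\log(\rho/M)$ is at most, respectively,
\begin{equation}
\label{eq:vout}
\frac{2\pi\sqrt{3}}{3(L^{2}+3u^{2})}+\frac{156}{L^{4}}
\quad \text{and} \quad
\frac{\pi\sqrt{3}}{9(L^{2}+3u^{2})}+\frac{40\pi^{2}}{81L^{3}}+\frac{156}{L^{4}}.
\end{equation}

\begin{lemma}
\label{lem:list}
If $P$ comes from a trinomial and $M(P) \leq 1.365$, then $P$ has the form stated
in Theorem~$\ref{thm:A}$.
\end{lemma}

\begin{proof}
Write the trinomial as a polynomial in $z^{v}$ with $v$ maximal, and reverse it if
necessary. This reduces us to (i) or (ii) with $\log(\rho/M)>0.0119$. Note that
$3 \mid L$ in case (i) and $3 \nmid L$ in case (ii).

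In case (i), the bound \eqref{eq:vout} is less than $0.0113$ for $L \geq 21$. The
same is true for $(n,u)=(11,4)$, which is the only pair with $L=18$. This leaves
$(2,1)$, $(5,1)$, $(7,2)$ and $(8,1)$. The first trinomial is cyclotomic. Dividing
the other three by $z^{2}+z+1$ gives the reverse of the first polynomial in the
table, the second, and the third.

In case (ii), the bound is less than $0.0113$ for $L \geq 13$. This leaves $(3,1)$
and $(5,2)$, which are in the table, and $(4,1)$, $(6,1)$ and $(7,3)$. The last
three have measures $1.380\ldots$, $1.370\ldots$ and $1.373\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The hypothesis says that $l \geq 2k$, so $l>2k$ by Lemma~\ref{lem:first}(b). With
$c=0.7235$, Lemma~\ref{lem:est1} gives
\[
M(R) \leq \frac{4.1265}{0.7235}-4.3804<1.324<\theta_{0}.
\]
By Lemma~\ref{lem:descent}, $P$ comes from the trinomial $1+a+ab$.
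\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The minimal polynomial of $\alpha$ has $S_{1} \neq 0$, so it is non-reciprocal with
$k=1$. If $M(\alpha)<\rho$, the preceding proof shows that $\alpha$ or $1/\alpha$
is a zero of a trinomial $z^{n} \pm z \pm 1$ with $n \geq 3$ and with the same
measure as $\alpha$. This trinomial is of type (i) or (ii) with $u=1$. Conversely,
every zero of such a trinomial has measure less than $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $P$ be a counterexample of least degree. By Lemma~\ref{lem:list}, $P$ does not
come from a trinomial. So $l<2k$ by Theorem~\ref{thm:B}, and $Q \neq 1$ by
Lemma~\ref{lem:descent}. We show that the inequality of Lemma~\ref{lem:est2} fails.

Suppose first that $\kappa=0.741-r$ with $r \geq 0$. By \eqref{eq:BF},
$\beta/B_{Q^{*}}=Q/Q^{*}$ has integer Taylor coefficients. So
Lemma~\ref{lem:wiener}(b) gives
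\[
\sigma_{0}^{2} \leq 0.080419+1.982r, \qquad
\sigma_{1}^{2} \leq (0.450919+1.482r)(0.080419+1.982r).
\]
Hence $\sigma_{0} \leq 0.2836+3.5r$ and $\sigma_{1} \leq 0.1905+2.7r$. The right side
of the inequality in Lemma~\ref{lem:est2} is then at most $0.9875+0.4r$. Its left
side is at least $0.9886+1.3r$, which is a contradiction.

Now suppose that $\kappa>0.741$, so that $M(Q)<1.3496$. Every irreducible factor of
$Q$ is non-reciprocal and $M(Q)<\theta_{0}^{2}$, so $Q$ is irreducible. As
$\deg Q \leq d-j<d$, the theorem holds for $Q$, and only the first row of the table
is possible. Thus $Q$ and $Q^{*}$ are $1-x+x^{3}$ and $1-x^{2}+x^{3}$ in some order,
where $x=\pm z^{v}$. It follows that $N=v$ and that $\beta$ is a power series in
$z^{v}$. So $\sigma_{0}=\sigma_{1}=0$, while $\kappa=1/\theta_{0}=0.754877\ldots$.
The right side of the inequality in Lemma~\ref{lem:est2} is now less than $0.9681$,
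and its left side exceeds $0.9704$. This last contradiction proves the theorem.
\end{proof}

\end{document}
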